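\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\dst}{dst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Computing the Discrete Fr\'echet Distance as Fast as Deciding It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agarwal, Ben Avraham, Kaplan, and Sharir showed how to compare the
discrete Fr\'echet distance of two planar sequences of $m\le n$ points
with a given number in $O(mn\log\log n/\log^2 n)$ time. To compute the
distance they paid a further factor of $\log n$, which Chan and Hair
recently reduced to $\log\log n$.

We remove this overhead. For any fixed dimension and any fixed $\eps>0$,
we compute the discrete Fr\'echet distance exactly and deterministically in
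\[
O\left(\frac{mn\log\log n}{\log^2 n}+n\log^{\eps}n\right)
\]
time and $O(m+n)$ storage. The first term dominates as soon as
$m\ge\log^{2+\eps}n$. The main new tool is a sweep of the free space
that tests a growing number of thresholds for the asymptotic price of one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problem statement.}
We are given sequences $A=(a_1,\ldots,a_m)$ and $B=(b_1,\ldots,b_n)$ of
points in $\reals^d$, where $m\le n$ and $d$ is a constant. Let $G$ be
the directed grid with a vertex $(i,j)$, of \emph{weight}
$w(i,j)=\|a_i-b_j\|$, for every pair of indices, and with edges from
$(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. The norm is Euclidean. The
\emph{discrete Fr\'echet distance} $\delta^*=\delta_{dF}(A,B)$ is the
minimum, over all paths from $(1,1)$ to $(m,n)$, of the largest weight on
the path. In the usual picture, a path is a schedule for two frogs that
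hop forward along $A$ and $B$, and $\delta^*$ is the length of the
shortest rope that can tie them together throughout. A threshold $\delta$
is \emph{feasible} if $\delta^*\le\delta$, and the \emph{decision problem}
is to test a given threshold for feasibility.

\paragraph{Remark.}
One often adds the diagonal edges from $(i,j)$ to $(i+1,j+1)$. All our
statements and proofs hold both with and without them. We use the model
of~\cite{ABKS14,CH26}: a real RAM that examines the coordinates through
algebraic predicates of constant degree, and that has integer words of
$\Theta(\log n)$ bits with the standard operations, including table
lookup. Distances are represented by their squares.

\paragraph{Background.}
Dynamic programming computes $\delta^*$ in $O(mn)$ time~\cite{EM94}. The
first subquadratic algorithm is due to Agarwal, Ben Avraham, Kaplan, and
Sharir~\cite{ABKS14}. They solve the planar decision problem in
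$O(mn\log\log n/\log^2n)$ time, and then find $\delta^*$ by binary search
in $O(mn\log\log n/\log n)$ time and linear storage. (Their search also
spends about $n^{3/2}$ time on distance selection, so this bound is for
$m$ somewhat larger than $\sqrt n$.)

The best previous bound for computing $\delta^*$ is that of Chan and
Hair~\cite{CH26}. For $m=n$, in any fixed dimension, it is
$O(n^2(\log\log n)^2/\log^2n)$. They remark that for $m<n$ some of the
logarithms in the denominator become $\log m$. Their algorithm has two
stages. The first calls the decision procedure $O(\log\log n)$ times, and
confines $\delta^*$ to an interval that contains only an inverse
polylogarithmic fraction of the weights. The second is a single pass of
dynamic programming, which tabulates boxes of side
$\Theta(\log n/\log\log n)$ in the parts of $G$ that have no weight in the
interval. Each of the two stages costs a factor of $\log\log n$ more than
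one decision.

For the continuous Fr\'echet distance see~\cite{AG95,BBMM17,ChH25,CH26}.
Only limited progress can be expected for either version. Bringmann~\cite{Bri14}
ruled out running time $O(n^{2-\eps})$ under the Strong Exponential Time
Hypothesis. Abboud and Bringmann~\cite{AB18} proved that solving the
discrete decision problem in $O(n^2/\log^{7+\eps}n)$ time would give new
satisfiability algorithms for Boolean formulas.

\paragraph{Our results.}
For any fixed $d$ and $\eps>0$, and for all $m\le n$, we compute
$\delta^*$ deterministically in
$O(mn\log\log n/\log^2n+n\log^\eps n)$ time and $O(m+n)$ storage
(Theorem~\ref{th:main}). This is faster than~\cite{ABKS14} by a factor of
$\log n$, and faster than~\cite{CH26} by a factor of $\log\log n$. It
matches the best known bound for the decision problem, and it does so for
all $m\ge\log^{2+\eps}n$. We do not know how to remove the remaining
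factor of $\log\log n$; see Section~\ref{sec:discussion}.

\paragraph{A brief sketch of the algorithm.}
We keep the two stages of~\cite{CH26}, and we need a new idea for each.

In the first stage we give up binary search and test thresholds in
\emph{decreasing} order, stopping at the first infeasible one. Cut $G$
into $k\times k$ tiles, and consider the topmost path whose weights are
at most the current threshold. As the threshold drops, this path can only
move down and to the right, so it never returns to a tile that it has
left. We keep reachability information only for $2k-1$ tiles along the
current candidate for this path. The information is computed when a new
tile is entered, and it is recomputed for the current tiles when the
threshold changes. For $k$ thresholds this makes fewer than $3k^2$ tile
computations, so the total area processed is less than three times that
of $G$. With $k$ a small power of $\log n$, a constant number of such
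sweeps suffices.

Both the sweep and the second stage need to know which points on the
boundary of a box can reach which others. To find this out one propagates
labels of $\Theta(\log\log n)$ bits through the box. Packing whole labels
into words leads to boxes of side $\log n/\log\log n$, as in~\cite{CH26},
and loses the factor that we want to save. Instead we use blocks of side
$\Theta(\log n)$. By planarity, the entire reachability relation of such
a block fits in one word. We assemble this word with $O(\log\log n)$
lookups, and then pass the labels through the block one binary digit at a
time, with $O(\log\log n)$ more lookups. The two costs now add up rather
than multiply.

Several ingredients are borrowed. Replacing the points of $B$ by faces of
an arrangement defined by a layer of $A$ is the idea of~\cite{ABKS14}. The
classification of boxes as good or bad in the last stage is
from~\cite{CH26}. The crossing property of monotone paths, and the compact
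description of reachability that it implies, are well
known~\cite{AG95,BKS15,BKN21}. For a fixed threshold, our rule for moving
the path is an instance of the propagation of constraints that are closed
under minimum~\cite{JC95}. Retaining the work done while a parameter
changes monotonically is familiar from parametric flows~\cite{GGT89}.

\paragraph{Organization.}
Section~\ref{sec:reach} shows how to compute the reachability relation of
a box within the time bound of the decision problem.
Section~\ref{sec:opt} presents the sweep and the complete algorithm.
Section~\ref{sec:discussion} discusses what remains open.

\section{The reachability procedure}
\label{sec:reach}

Fix $d$ and $0<\eps<1$; all hidden constants may depend on them. We assume
that $n$ exceeds a suitable constant, and put
\[
\tau=\left\lfloor\frac{c\log n}{\log\log n}\right\rfloor,\qquad
s=\tau\lfloor\log\log n\rfloor,\qquad P=s^2,\qquad
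k=\lceil\log^{\eps/2}n\rceil ,
\]
where the constant $0<c<1$ is chosen in Section~\ref{subsec:block}. Thus
$s=\Theta(\log n)$ and $s\le c\log n$.

Let $M$ and $N$ be the smallest multiples of $kP$ with $M\ge m$ and
$N\ge n$. Repeating the last point of a sequence does not change
$\delta^*$. After doing so and renumbering, we may assume that
$A=(a_0,\ldots,a_M)$ and $B=(b_0,\ldots,b_N)$. We have $M\le m+kP$ and
$M\le N\le 2n$. Our time budget is
\begin{equation}\label{eq:U}
U=\frac{MN\log P}{P}
 =O\left(\frac{mn\log\log n}{\log^2n}+n\log^\eps n\right).
\end{equation}
Since $M\ge kP$, we also have $U\ge kN\log P$.

Throughout this section a threshold $\delta\ge0$ is fixed. A vertex is
\emph{free} if its weight is at most $\delta$. We write $x\to y$ if there
is a path from $x$ to $y$ all of whose vertices are free. In particular,
$x\to x$ holds exactly when $x$ is free.

\subsection{Boxes and their summaries}
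\label{subsec:boxes}

We draw $(i,j)$ in row $i$ and column $j$, with rows numbered upwards and
columns numbered from left to right. Write $(i,j)\preceq(i',j')$ if
$i\ge i'$ and $j\le j'$. This partial order runs from the top left to the
bottom right.

\begin{lemma}\label{lem:cross}
If $x\to y$ and $x'\to y'$, where $x\preceq x'$ and $y'\preceq y$, then
$x\to y'$ and $x'\to y$.
\end{lemma}

\begin{proof}
Let $R$ be the (possibly degenerate) rectangle bounded by the rows of $x$
and $y$ and by the columns of $x'$ and $y'$. The path from $x$ to $y$ has
a portion inside $R$ that joins its left and right sides. The path from
$x'$ to $y'$ has a portion inside $R$ that joins its bottom and top sides.
These portions meet. Distinct edges of $G$ meet only at their endpoints,
so the paths share a vertex, where we can exchange their continuations.
\end{proof}

A $p\times q$ \emph{box}, for $p,q\ge1$, consists of the vertices in $p+1$
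consecutive rows and $q+1$ consecutive columns. When we cut a box into
smaller ones, neighboring boxes share a side. The vertices on the left
and bottom sides of a box are its \emph{entries}, and those on the top and
right sides are its \emph{exits}. There are $p+q+1$ of each kind, and each
kind is totally ordered by $\preceq$. The words ``first'' and ``minimum''
refer to this order.

A path between two vertices of a box stays in the box. A path that comes
from outside arrives in the box at an entry, and a path that leaves the
box does so from an exit. We use these facts repeatedly.

For a vertex $z$ of a box $Q$, let $\src_Q(z)$ be the first entry $x$ of
$Q$ with $x\to z$, and let $\dst_Q(z)$ be the first exit $y$ of $Q$ with
$z\to y$. If there is no such vertex the value is $\infty$, which comes
after all vertices. The \emph{summary} of $Q$ consists of the values of
$\dst_Q$ on the entries and of $\src_Q$ on the exits. An entry or exit is
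\emph{live} if its value in the summary is finite. We omit the subscript
when $Q$ is understood.

\begin{lemma}\label{lem:summary}
The following hold in every box.
\begin{enumerate}
\item[(a)] An entry $x$ and an exit $y$ satisfy $x\to y$ if and only if
$\dst(x)\preceq y$ and $\src(y)\preceq x$.
\item[(b)] Let $z\preceq z'$ be vertices of the box. If $\src(z)$ and
$\src(z')$ are finite then $\src(z)\preceq\src(z')$. The same holds for
$\dst$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the conditions are necessary by definition. If they hold, then
Lemma~\ref{lem:cross}, applied to $\src(y)\to y$ and $x\to\dst(x)$, gives
$x\to y$.

For (b), suppose that $\src(z')\prec\src(z)$. Applying
Lemma~\ref{lem:cross} to $\src(z')\to z'$ and $\src(z)\to z$ gives
$\src(z')\to z$, contrary to the minimality of $\src(z)$. Likewise, if
$\dst(z')\prec\dst(z)$, then the lemma applied to $z\to\dst(z)$ and
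$z'\to\dst(z')$ gives $z\to\dst(z')$, a contradiction.
\end{proof}

Thus the summary determines the reachability relation between the entries
and the exits. To compute summaries we use the following recurrences. If
$R\subseteq Q$ are boxes, then
\begin{align}
\src_Q(y)&=\min\{\src_Q(x)\mid x\text{ an entry of }R,\ x\to y\}
 &&\text{for each exit $y$ of $R$},\label{eq:src}\\
\dst_Q(x)&=\min\{\dst_Q(y)\mid y\text{ an exit of }R,\ x\to y\}
 &&\text{for each entry $x$ of $R$},\label{eq:dst}
\end{align}
with $\min\emptyset=\infty$. Indeed, every path from an entry of $Q$ to
$y$ contains an entry of $R$, and every path from $x$ to an exit of $Q$
contains an exit of $R$. The initial values for these recurrences are
those of $\src_Q$ on the entries of $Q$ and of $\dst_Q$ on its exits. They
involve only paths along one side of $Q$, so a scan of the boundary finds
them in time linear in its length.

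\begin{lemma}\label{lem:apply}
Suppose that we are given the summary of a $P\times P$ box, and a value
$v(x)$ from a totally ordered set for each entry $x$. Then we can compute
$\min\{v(x)\mid x\to y\}$ for all exits $y$ in $O(P\log P)$ time and $O(P)$
storage. The same holds with the roles of entries and exits exchanged.
\end{lemma}

\begin{proof}
No entry reaches an exit that is not live. By Lemma~\ref{lem:summary}(a),
a live exit $y$ is reached by exactly those live entries $x$ that satisfy
$\src(y)\preceq x$ and $\dst(x)\preceq y$. The first condition defines a
suffix of the list of live entries. By Lemma~\ref{lem:summary}(b), the
second defines a prefix. We find the ends of their intersection by binary
search, and read its minimum from a balanced tree built over the list. The
other direction is symmetric.
\end{proof}

\subsection{Handling a single block}
\label{subsec:block}

Cut $G$ into \emph{layers}, which are $P\times N$ boxes. Cut each layer
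into \emph{squares} of size $P\times P$, and each square into $s^2=P$
\emph{blocks} of size $s\times s$.

\paragraph{Codes.}
Consider a box with $h$ entries, and number its entries and its exits from
$1$ to $h$. We encode $\dst$ by $h$ bits that mark the live entries,
followed by the successive increments of $\dst$ over the live entries
(starting from $0$), each written as a run of zeros and a terminating one.
The increments are nonnegative by Lemma~\ref{lem:summary}(b), and their
sum is at most $h$, so this takes at most $3h$ bits. We encode $\src$ in
the same way, and pad each part with zeros to length $3h$. The resulting
string of $6h$ bits is the \emph{code} of the box. The code of a box
contained in a block has at most $12s+6$ bits.

\paragraph{Letters.}
Fix a layer. Under the lifting $b\mapsto(b,\|b\|^2)$, the balls of radius
$\delta$ around its $P+1$ points of $A$ become halfspaces in
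$\reals^{d+1}$. The arrangement of their bounding hyperplanes has
$P^{O(1)}$ faces of all dimensions. It can be preprocessed in $P^{O(1)}$
time so that the face containing a query point is found in $O(\log P)$
time~\cite{DL76,Cha93}. We number the faces, and call the number of the
face that contains the lifted point $b_j$ the \emph{letter} of column $j$.
It determines which vertices of this column are free within the layer.
Since $P\le\log^2n$, a letter has at most $c_d\log\log n$ bits, where
$c_d$ depends only on $d$.

\paragraph{Tables.}
We prepare the following tables for the layer.
\begin{enumerate}
\item[$T_1$:] The key is one of the $s$ rows of blocks of the layer, and a
string of $\tau+1$ letters. The value is the code of an $s\times\tau$ box
in that row of blocks whose columns have these letters.
\item[$T_2$:] The key is an integer $1\le t<s/\tau$, the code of an
$s\times t\tau$ box, and the code of an $s\times\tau$ box adjoining it on
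the right. The value is the code of their union. It is determined by the
key, by Lemma~\ref{lem:summary}(a) and because a path from one box to the
other passes through their common side.
\item[$T_3$:] The key is the code of a block, and two bit vectors $\mu,\pi$
indexed by its entries. The value is a bit vector indexed by the exits.
Its bit at $y$ is $\pi(x)$, where $x$ is the first entry with $\mu(x)=1$
and $x\to y$. The bit is $0$ if there is no such entry.
\item[$T_4$:] This is $T_3$ in the reverse direction. The vectors $\mu,\pi$
are indexed by the exits, and the bit at an entry $x$ is $\pi(y)$ for the
first exit $y$ with $\mu(y)=1$ and $x\to y$, or $0$ if there is none.
\end{enumerate}
Malformed keys get arbitrary values. Every key has at most
$\max\{c_d,24\}\,c\log n+O(\log\log n)$ bits, and we choose $c$ so that this
is at most $\frac13\log n$. Each value can be computed directly from its
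definition in $\log^{O(1)}n$ time. Hence the point location structure and
the tables of a layer take $O(\sqrt n)$ time and storage to build.

A block is a union of $s/\tau$ boxes of size $s\times\tau$. Suppose that
the letters of each of them are available, packed into a word. We obtain
their codes from $T_1$ and merge them from left to right with $T_2$. This
yields the code of the block in $O(s/\tau)=O(\log P)$ time.

\subsection{Handling a square of a layer}
\label{subsec:square}

\begin{lemma}\label{lem:square}
Once a layer has been preprocessed as above, the summary of any of its
squares can be computed in $O(P\log P)$ time.
\end{lemma}

\begin{proof}
Let $Q$ be the square. We find the letters of its $P+1$ columns in
$O(P\log P)$ time. In $O(P)$ time we pack them into $P/\tau$ words of
$\tau+1$ letters each, with consecutive words overlapping in one letter.
These words serve all the rows of blocks of $Q$. We then compute the codes
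of the $P$ blocks of $Q$, in $O(P\log P)$ time overall.

Next we compute $\src_Q$ on all sides of all blocks. Number the entries of
$Q$ in order, using $\ell=O(\log P)$ bits for each number. The values of
$\src_Q$ along one side of a block are kept in $\ell+1$ words. The
\emph{mask} $\mu$ marks the vertices with a finite value. For
$1\le e\le\ell$, the word $\pi_e$ holds the $e$-th binary digit of each
finite value, and $0$ at the other vertices. The vertices of a side are
always listed in the order $\preceq$. The words along the left and bottom
sides of $Q$ are formed bit by bit from the initial values, in
$O(P\log P)$ time.

We process the blocks row by row, from the bottom up and from left to
right. When we reach a block $R$, the words of its left and bottom sides
are known. With $O(\ell)$ shifts and bitwise operations we join them into
vectors $\mu,\pi_1,\ldots,\pi_\ell$ indexed by the entries of $R$. By
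Lemma~\ref{lem:summary}(b), applied in $Q$, the finite values of $\src_Q$
are nondecreasing along the entries of $R$. Therefore the minimum
in~\eqref{eq:src} is attained at the first entry $x$ of $R$ with $\mu(x)=1$
and $x\to y$, and it is $\infty$ if there is no such entry. This choice of
$x$ depends only on the mask and on the code $\gamma$ of $R$, so the digits
can be transferred separately. The mask on the exits of $R$ is
$T_3[\gamma,\mu,\mu]$, and the vector of $e$-th digits is
$T_3[\gamma,\mu,\pi_e]$. Splitting these vectors gives the words of the top
and right sides of $R$. A block thus takes $O(\ell)$ time.

At the end we unpack the values on the exits of $Q$, in $O(P\log P)$ time.
The values of $\dst_Q$ are found in the same way, with the blocks taken in
the opposite order, using~\eqref{eq:dst} and $T_4$.
\end{proof}

\subsection{The overall procedure}
\label{subsec:overall}

Let $Q$ be a $p\times q$ box that is a union of squares, with
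$q\ge\sqrt n$. We compute $\src_Q$ on the entries of $Q$, and then treat the
layers that make up $Q$ from the bottom up. For each layer we build its
tables, and go through its squares within $Q$ from left to right. For each
square we compute its summary by Lemma~\ref{lem:square}, and then
evaluate~\eqref{eq:src} on its exits by Lemma~\ref{lem:apply}. This
produces $\src_Q$ on the exits of $Q$. A second pass, in the opposite order
and based on~\eqref{eq:dst}, produces $\dst_Q$ on the entries.

Each of the $p/P$ layers costs $O(\sqrt n+(q/P)P\log P)=O(q\log P)$ time.
At any moment we keep the tables of one layer, the data of one square, and
the values on the boundaries of $Q$ and of its current layer. We have
proved the following.

\begin{theorem}\label{th:reach}
Let $Q$ be a $p\times q$ box that is a union of squares, with
$q\ge\sqrt n$. For any threshold $\delta$, the summary of $Q$ can be
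computed in $O\left(\frac{pq\log\log n}{\log^2n}\right)$ time and $O(p+q)$
storage.
\end{theorem}

\paragraph{Remark.}
The bound includes all the preprocessing that depends on $\delta$. We may
therefore call the procedure on boxes and thresholds in any order.

\section{Solving the optimization problem}
\label{sec:opt}

We choose polylogarithmically many thresholds that leave few weights
between consecutive ones, locate $\delta^*$ among them, and then compute it
exactly. Each of the three steps takes $O(U)$ time and $O(n)$ storage.

\subsection{Choosing the thresholds}
\label{subsec:thresholds}

A \emph{$(1/r)$-approximation} of a finite set $X\subset\reals^D$ is a
probability distribution on $X$ that gives every halfspace the same mass as
the uniform distribution does, up to an additive error of $1/r$. Its size
is the size of its support. We use the following result of
Matou\v{s}ek~\cite{Mat92}, which holds even with simplices in place of
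halfspaces: for fixed $D$, and for $r\ge2$ with $r^D\le|X|^{1/2}$, a
$(1/r)$-approximation of size $O(r^D)$ can be computed deterministically in
$O(|X|\log r)$ time.

\begin{lemma}\label{lem:thresholds}
In $O(n\log\log n)$ time and $O(n)$ storage we can compute a sorted set
$\Delta$ of $\log^{O(1)}n$ thresholds, with $0\in\Delta$, such that every
open interval disjoint from $\Delta$ contains the weights of only
$O(MN/P^3)$ vertices of $G$.
\end{lemma}

\begin{proof}
Put $r=P^3$ and $D=d+2$. Map $a_i$ to $(a_i,\|a_i\|^2,i)\in\reals^D$, and do
the same for $B$. The last coordinate serves only to keep repeated points
distinct. Split each of the two sets into at most $\lceil\log n\rceil$
parts of size $O(n/\log n)$. A part with fewer than $r^{2D}$ points serves
as its own approximation. For every other part we run Matou\v{s}ek's
algorithm. One run takes $O(n)$ time, and hence $O(n)$ storage, and all the
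runs together take $O(n\log r)$ time. Mixing the resulting distributions in
proportion to the sizes of the parts gives $(1/r)$-approximations $\alpha$
of $A$ and $\beta$ of $B$, both of size $\log^{O(1)}n$. Let $\Delta$
consist of $0$ and of all distances between a point in the support of
$\alpha$ and a point in the support of $\beta$.

Let $I$ be an open interval, possibly unbounded, that is disjoint from
$\Delta$. Consider the probability that $\|a-b\|\in I$ when $a$ and $b$ are
drawn independently and uniformly from $A$ and $B$. For fixed $b$, the
lifted points $a$ with this property are those in the difference of two
nested halfspaces. So drawing $a$ from $\alpha$ instead changes the
probability by at most $2/r$. For the same reason, drawing $b$ from $\beta$
then changes it by at most another $2/r$. After both changes the
probability is $0$. Hence at most $4(M+1)(N+1)/r$ vertices have their
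weight in $I$.
\end{proof}

\subsection{Testing many thresholds in one sweep}
\label{subsec:sweep}

\paragraph{Tiles and ports.}
Cut $G$ into $k^2$ \emph{tiles} of size $p\times q$, where $p=M/k$ and
$q=N/k\ge\sqrt n$. Each tile is a union of squares. By
Theorem~\ref{th:reach}, its summary takes $O(U/k^2)$ time to compute. The
tile in row $I$ and column $J$ of the tiling, for $0\le I,J<k$, has
\emph{level} $I+J$. The tiles of one level are ordered by increasing $J$.

For $1\le t\le 2k-2$, the sides shared by a tile of level $t-1$ and a tile
of level $t$ form a staircase that descends from left to right. A
\emph{port} of level $t$ is a pair consisting of one of these sides and a
vertex on it. We order the ports of a level along the staircase, side after
side. A corner of the staircase gives two consecutive ports, and if
$x\le x'$ as ports then $x\preceq x'$ as vertices.

For such a port $x$, let $Q^-(x)$ and $Q^+(x)$ be the tiles of levels $t-1$
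and $t$ that share its side. Then $x$ is an exit of $Q^-(x)$ and an entry
of $Q^+(x)$. Both $Q^-$ and $Q^+$ are nondecreasing along the ports of a
level. We add a single port $(0,0)$ of level $0$, whose $Q^+$ is the tile
of level $0$, and a single port $(M,N)$ of level $2k-1$, whose $Q^-$ is the
tile of level $2k-2$.

Fix a threshold. A port $x$ is \emph{linked} to a port $y$ of the next
level if $Q^+(x)=Q^-(y)$ and $x\to y$. A \emph{chain} is a sequence of
ports $z_0,\ldots,z_{2k-1}$, where $z_t$ has level $t$, in which each port
is linked to the next.

\begin{lemma}\label{lem:chain}
A threshold is feasible if and only if it has a chain.
\end{lemma}

\begin{proof}
A chain yields a free path from $(0,0)$ to $(M,N)$ by concatenation.
Conversely, take such a path, put $z_0=(0,0)$, and suppose that $z_t$ has
been chosen on the path for some $t<2k-2$. The tile $Q=Q^+(z_t)$ does not
contain $(M,N)$. Let $z$ be the last vertex of the path in $Q$. The next
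vertex lies above the top row of $Q$ or beyond its last column. In the
first case $z$ is on the top side of $Q$, which $Q$ shares with a tile of
level $t+1$. In the second case the same is true of the right side. This
side and $z$ form a port $z_{t+1}$ to which $z_t$ is linked. Finally,
$z_{2k-2}$ is linked to $(M,N)$ by the rest of the path.
\end{proof}

\paragraph{Advancing the pointers.}
The sweep keeps a pointer $x_t$ to a port of each level $t$, initially the
first port. It maintains the following invariant.
\begin{equation}\label{eq:inv}
\text{Every chain $(z_t)$ of the current threshold satisfies $z_t\ge x_t$
for all $t$.}
\end{equation}
Suppose that $x=x_t$ is not linked to $y=x_{t+1}$. We then advance one of
the two pointers to the next port of its level, by the first of the
following rules that applies.
\begin{enumerate}
\item[(i)] If $Q^+(x)$ precedes $Q^-(y)$, advance $x_t$. If $Q^-(y)$
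precedes $Q^+(x)$, advance $x_{t+1}$.
\item[(ii)] Otherwise the two tiles coincide, and we consult the summary of
this tile. If $\dst(x)=\infty$, advance $x_t$. Failing that, if
$\src(y)=\infty$, advance $x_{t+1}$.
\item[(iii)] Otherwise $x$ and $y$ are live. If $x\prec\src(y)$, advance
$x_t$. If not, then $y\prec\dst(x)$ by Lemma~\ref{lem:summary}(a), and we
advance $x_{t+1}$.
\end{enumerate}

\begin{lemma}\label{lem:rule}
If~\eqref{eq:inv} holds, then the port that is abandoned belongs to no
chain of the current threshold. Hence~\eqref{eq:inv} is preserved.
\end{lemma}

\begin{proof}
Suppose that we advance $x_t$, and that some chain has $z_t=x$. Then
$z_{t+1}\ge y$ by~\eqref{eq:inv}. Moreover, $Q^-(z_{t+1})=Q^+(x)$ and
$x\to z_{t+1}$. In case (i), $Q^-(z_{t+1})$ would precede $Q^-(y)$,
contrary to the monotonicity of $Q^-$. In case (ii), $x$ reaches no exit of
its tile, contrary to $x\to z_{t+1}$. In case (iii), $y\preceq z_{t+1}$ are
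live exits of the same tile. Lemma~\ref{lem:summary}(b) gives
$x\prec\src(y)\preceq\src(z_{t+1})$, again contrary to $x\to z_{t+1}$.

Now suppose that we advance $x_{t+1}$, and that some chain has
$z_{t+1}=y$. Then $z_t\ge x$, $Q^+(z_t)=Q^-(y)$, and $z_t\to y$. Case (i)
contradicts the monotonicity of $Q^+$, and case (ii) contradicts
$z_t\to y$. In case (iii) we get $y\prec\dst(x)\preceq\dst(z_t)$, which also
contradicts $z_t\to y$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Given thresholds $\delta_1>\cdots>\delta_h\ge0$, with $h\le k$, we can
determine which of them are feasible in $O(U)$ time and $O(n)$ storage.
\end{lemma}

\begin{proof}
We start with $\delta_1$, and apply the rules as long as some pointer is not
linked to the next one. If a pointer has to move beyond the last port of
its level, then there is no chain, by Lemma~\ref{lem:rule}. In this case
the current threshold and all smaller ones are infeasible, and we stop.
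Otherwise the pointers eventually form a chain, and the current threshold
is feasible. We then pass to the next threshold \emph{without resetting the
pointers}. Every chain of the new threshold is also a chain of the old
one, so~\eqref{eq:inv} still holds. This proves correctness.

We store the summaries of the $2k-1$ tiles $Q^+(x_t)$, $0\le t\le 2k-2$, for
the current threshold. They occupy $O(k(p+q))=O(n)$ storage. With them, by
Lemma~\ref{lem:summary}(a), a link can be tested and a rule applied in
constant time. Ports are represented by their indices and are not stored.

At the start of each threshold we compute all $2k-1$ summaries, which
accounts for at most $k(2k-1)$ calls to Theorem~\ref{th:reach}. We make one
more call whenever an advance changes a tile $Q^+(x_t)$. The pointers never
move back and $Q^+$ is monotone, so over the entire sweep each tile causes
at most one call of this second kind. There are thus fewer than $3k^2$
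calls, at a total cost of $O(U)$.

To find unlinked pairs we keep a list, without repetitions, of the indices
$t$ for which $(x_t,x_{t+1})$ has yet to be tested. A new threshold puts all
indices on the list, and an advance puts on it the at most two indices
that involve the pointer that moved. There are $O(k^2(p+q))=O(kN)$ ports,
and hence at most that many advances. All the tests therefore take
$O(k^2+kN)=O(U)$ time.
\end{proof}

We apply the lemma to the set $\Delta$ of Lemma~\ref{lem:thresholds}. The
thresholds whose feasibility is still unknown always form a contiguous part
of $\Delta$. One sweep over $k$ evenly spaced ones (or over all of them, if
at most $k$ remain) reduces their number by a factor of at least $k$. After
$O(1+\log|\Delta|/\log k)=O(1/\eps)$ sweeps none is left.

If $0$ is feasible we report $\delta^*=0$. Otherwise we have found
consecutive elements $\delta^-,\delta^+$ of $\Delta\cup\{\infty\}$ with
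\[
\delta^-<\delta^*\le\delta^+ .
\]

\subsection{The final pass}
\label{subsec:final}

This step follows Chan and Hair~\cite{CH26}, with Lemmas~\ref{lem:apply}
and~\ref{lem:square} replacing their tabulation. Put
\[
\hat w(z)=\min\{\delta^+,\max\{\delta^-,w(z)\}\},
\]
and let $f(z)$ be the minimum, over all paths from $(0,0)$ to $z$, of the
largest value of $\hat w$ on the path. Since $\hat w$ is obtained from $w$ by
a nondecreasing function that fixes $\delta^*$, we have $f(M,N)=\delta^*$.
Also, $f(0,0)=\hat w(0,0)$, and for every other vertex
\begin{equation}\label{eq:dp}
f(z)=\max\bigl\{\hat w(z),\ \min\{f(z')\mid (z',z)\text{ is an edge of }G\}\bigr\}.
\end{equation}
We compute $f$ on the bottom row and the left column of $G$
by~\eqref{eq:dp}. Then we go through the squares, layer by layer from the
bottom and from left to right in each layer. For each square we derive the
values of $f$ on its exits from those on its entries.

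A square is \emph{bad} if one of its vertices has weight in
$(\delta^-,\delta^+)$, and \emph{good} otherwise. To tell which, we build for
each layer a point location structure as in Section~\ref{subsec:block}, but
for the spheres of both radii $\delta^-$ and $\delta^+$ (omitting the latter
if $\delta^+=\infty$). We mark each face that corresponds to a distance in
$(\delta^-,\delta^+)$ from some point of the layer. A square is then
classified by $P+1$ queries, in $O(P\log P)$ time.

In a bad square we evaluate~\eqref{eq:dp} at every vertex that is not an
entry, in $O(P^2)$ time. A vertex lies in at most four squares, so there are
$O(MN/P^3)$ bad squares by Lemma~\ref{lem:thresholds}. Together they cost
$O(MN/P)=O(U)$.

In a good square we use the threshold $\delta^-$. We claim that every exit
$y$ satisfies
\begin{equation}\label{eq:good}
f(y)=\min\bigl\{\delta^+,\ \min\{f(x)\mid x\text{ an entry of the square},\
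x\to y\}\bigr\}.
\end{equation}
We have $f(y)\le\delta^+$ because $\hat w\le\delta^+$. If $x\to y$, then
extending an optimal path to $x$ by a free path adds only vertices with
$\hat w=\delta^-\le f(x)$, so $f(y)\le f(x)$. For the reverse inequality,
suppose that $f(y)<\delta^+$, and let $x$ be the first vertex of an optimal
path to $y$ that lies in the square. Then $x$ is an entry and
$f(x)\le f(y)$. From $x$ onwards the path stays in the square and has
weights smaller than $\delta^+$. As the square is good, these weights are
at most $\delta^-$, so $x\to y$. This proves~\eqref{eq:good}.

By Lemmas~\ref{lem:square} and~\ref{lem:apply}, we can
evaluate~\eqref{eq:good} on all exits of a good square in $O(P\log P)$ time.
There are $MN/P^2$ squares, and preprocessing the layers takes
$O((M/P)\sqrt n)$ time, so the whole pass takes $O(U)$ time. We keep only
the values on the boundaries of $G$ and of the current layer, the
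structures of that layer, and the data of one square. This is $O(n)$
storage.

Adding up the three steps and using~\eqref{eq:U}, we arrive at our main
result.

\begin{theorem}\label{th:main}
Fix $d\ge1$ and $\eps>0$. For any sequences $A$ and $B$ of $m$ and $n$
points in $\reals^d$, with $m\le n$, the discrete Fr\'echet distance between
$A$ and $B$, with or without diagonal moves, can be computed
deterministically in
\[
O\left(\frac{mn\log\log n}{\log^2n}+n\log^\eps n\right)
\]
time and $O(m+n)$ storage. In particular, for $m\ge\log^{2+\eps}n$ the
running time is $O\left(\frac{mn\log\log n}{\log^2n}\right)$.
\end{theorem}

\section{Discussion and open problems}
\label{sec:discussion}

The best known bounds for computing and for deciding the discrete Fr\'echet
distance now coincide, so any further gain has to improve the decision
bound of~\cite{ABKS14} as well. The natural target is $O(mn/\log^2n)$. We
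have not reached it, and we have no lower bound that excludes it. The
obstacle is already present in the table $T_1$: a letter may need
$\Theta(\log\log n)$ bits, so one lookup covers only
$O(\log n/\log\log n)$ columns. The same factor separates the bounds for
the longest common subsequence over constant alphabets~\cite{MP80} and over
arbitrary ones~\cite{Gra16}. The sweep is not an obstacle, since it uses the
summaries of the tiles as a black box.

It would also be interesting to obtain a reduction with constant overhead
for the continuous Fr\'echet distance, where the algorithm of~\cite{CH26}
loses a power of $\log\log n$. Monotone paths in the continuous free space
have the same crossing property. However, the relevant points on the side
of a tile move with the threshold, and our code of $O(s)$ bits for a block
does not record their positions.

\end{document}
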